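\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\E}{E}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\begin{document}
\title{The SIRS model with slow loss of immunity.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the SIRS model an infected vertex of a graph transmits a disease to each susceptible neighbor at rate $\lambda$ and becomes immune at rate $1$. Immunity is lost at rate $\alpha$. We prove that on $\Z^d$, $d\ge3$, the disease is endemic for every $\alpha>0$ as soon as $\lambda$ exceeds the critical value of the epidemic with permanent immunity. Durrett and Neuhauser proved this for the plane in 1991. On a Galton--Watson tree with mean offspring number $m>1$, we prove strong survival for every $\alpha>0$ when $\lambda>1/(\sqrt m-1)$, which answers a question of Lam and Nguyen. On the lattice and on homogeneous trees these thresholds cannot be lowered.
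\end{abstract}
\maketitle

\section{Introduction}
The SIRS model describes a disease that confers temporary immunity. It may also be read as a forest fire in which burnt trees grow back. Every vertex of a graph is \emph{susceptible}, \emph{infected} or \emph{immune}. A susceptible vertex is infected at rate $\lambda$ times the number of its infected neighbors. An infected vertex becomes immune at rate $1$, and an immune vertex becomes susceptible at rate $\alpha$. The case $\alpha=0$ is the SIR model, and the limit $\alpha=\infty$ is the contact process.

Start with one infected vertex and all others susceptible. The disease \emph{survives strongly} if, with positive probability, this vertex is infected at arbitrarily large times. On $\Z^d$ we say that there is \emph{coexistence} if some translation invariant stationary distribution is concentrated on configurations with infinitely many vertices in each of the three states.

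We ask for which $\lambda$ these properties hold however small $\alpha>0$ is. The obstacle is the lack of monotonicity: an additional infection leaves immune vertices behind, and these may stop an outbreak that would otherwise have spread.

Let $\lambda_c=\lambda_c(d)$ be the critical value of the SIR model on $\Z^d$. Durrett and Neuhauser \cite{DN} proved that for $d=2$ and $\lambda>\lambda_c$ there is coexistence for every $\alpha>0$. Van den Berg, Grimmett and Schinazi \cite{BGS} proved the converse in all dimensions: for $\lambda<\lambda_c$ and small $\alpha$ there is no coexistence. To our knowledge the theorem of Durrett and Neuhauser has remained open for $d\ge3$.

\begin{theorem}\label{thm:lattice}
Let $d\ge3$, $\lambda>\lambda_c(d)$ and $\alpha>0$. There exists $\kappa>0$ such that, for every initial configuration on $\Z^d$ in which the origin is infected,
\[
\Prob[\text{the origin is infected at time }t]\ge\kappa\qquad\text{for all }t\ge0 .
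\]
Consequently the disease survives strongly, and there is coexistence.
\end{theorem}

For trees, Lam and Nguyen \cite{LN} ask whether a phase of strong survival exists for every $\alpha>0$. We show that it does on every supercritical Galton--Watson tree with finite mean, and we locate the threshold on homogeneous trees.

\begin{theorem}\label{thm:tree}
\textup{(a)} Consider a Galton--Watson tree with mean offspring number $m\in(1,\infty)$, and let $\lambda>1/(\sqrt m-1)$. On almost every infinite realization of the tree, the disease started at the root survives strongly for every $\alpha>0$.

\textup{(b)} On the homogeneous tree of degree $b+1\ge3$, the disease survives strongly for every $\alpha>0$ if $\lambda>1/(\sqrt b-1)$. If $\lambda<1/(\sqrt b-1)$, strong survival fails for all sufficiently small $\alpha$.
\end{theorem}

The number $1/(\sqrt b-1)$ is a classical upper bound for the strong survival threshold of the contact process (see \cite{Lig99}). The strategy of sending the infection far from the root and back goes back to Pemantle \cite{Pem}.

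Our approach comes from Kordzakhia's work \cite{Kor} on the Escape model. There one computes the probability that a prey keeps ahead of its predator along a single path, and weighs it against the number of paths. The balance is recorded in a \emph{growth profile}, a notion due to Lalley \cite{Lal}, and an embedded Galton--Watson process turns a large expectation into survival. Here immunity plays the part of the predator. Along a fixed path, new immunity never appears ahead of the most advanced infection. It is therefore enough to keep that one infection alive until the old immunity ahead of it has worn off. The probability of doing so depends neither on the length of the path nor on the rest of the epidemic (Proposition \ref{prop:leader}). On a tree we combine this with Kordzakhia's branching construction. On the lattice we use many disjoint paths, which we obtain in Section \ref{sec:SIR} from a percolation estimate of Andjel, Chabot and Saada \cite{ACS}.

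\section{Preliminaries.}
\subsection{The lattice and the trees.}
For $z\in\Z^d$ let $B_n(z)=\{x\in\Z^d:\|x-z\|_\infty\le n\}$, and write $B_n=B_n(0)$. In a tree, $\rho$ is the root and $|x|$ is the distance from $x$ to $\rho$. The children of each vertex are ordered, and $x'$ denotes the first child of $x$, if there is one. All paths are self-avoiding. We put
\[
p=\frac{\lambda}{1+\lambda}.
\]

\subsection{Construction of the SIRS process.}\label{sec:construction}
We use independent Poisson processes. Each vertex carries \emph{recovery marks} at rate $1$ and \emph{waning marks} at rate $\alpha$. Each oriented edge $(v,w)$ carries \emph{arrows} at rate $\lambda$. A recovery mark makes an infected vertex immune, and a waning mark makes an immune vertex susceptible. An arrow from $v$ to $w$ infects $w$ if $v$ is infected and $w$ is susceptible. In all other cases nothing happens.

On $\Z^d$ this defines a right-continuous Feller process from any initial configuration \cite{Lig85}. On a Galton--Watson tree we start with only $\rho$ infected. The expected number of vertices reached by time $t$ is at most $\sum_n(m\lambda t)^n/n!$, so there is no explosion. Let $(\mathcal F_t)$ be the filtration of the marks and arrows.

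We shall use the following fact twice. Let $N_1,\dots,N_J$ be counting processes with no common jumps, whose predictable intensities $h_i$ have bounded integrals. Then
\begin{equation}\label{eq:mart}
\prod_{i=1}^J\exp\Big\{\int_0^th_i(u)\,du\Big\}\mathbf 1\{N_i(t)=0\}\quad\text{is a bounded martingale.}
\end{equation}
Indeed, each factor is a martingale of finite variation, and no two factors jump together.

Fix $T\ge1$, and let $\sigma_v$ be the first time $t\ge T$ at which $v$ is in the infected state. If $\sigma_v<\infty$, let $\tau_v$ be the time from $\sigma_v$ to the next recovery mark at $v$, and let $e_{vw}$ be the time from $\sigma_v$ to the next arrow from $v$ to $w$. If $\sigma_v=\infty$, use auxiliary independent exponential variables of rates $1$ and $\lambda$ instead.

\emph{The variables $\tau_v$ and $e_{vw}$ are independent exponentials of rates $1$ and $\lambda$, and the whole family is independent of $\mathcal F_T$.} To see this, take finitely many of them, say $X_i$, with rates $\lambda_i$ and starting times $\sigma_i$, and take numbers $a_i>0$. Apply (\ref{eq:mart}) to the points of the corresponding Poisson processes in $(\sigma_i,\sigma_i+a_i]$, and let $t\to\infty$. This gives
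\[
\E\Big[\prod_{i:\,\sigma_i<\infty}e^{\lambda_ia_i}\mathbf 1\{X_i>a_i\}\ \Big|\ \mathcal F_T\Big]=1.
\]
Averaging over the auxiliary variables shows that the product may be extended to all $i$, which proves the assertion.

\section{The SIR model on the lattice.}\label{sec:SIR}
Given independent exponentials $\tau_v$ and $e_{vw}$ of rates $1$ and $\lambda$, call the oriented edge $(v,w)$ \emph{open} if $e_{vw}<\tau_v$. The SIR epidemic started from a vertex reaches exactly the endpoints of the open oriented paths from that vertex \cite{Kuu}. Thus $\lambda_c$ is the threshold for the existence of infinite open paths. The sets of open edges leaving different vertices are independent. Events that are increasing in the set of open edges are increasing in the independent variables $\tau_v$ and $-e_{vw}$, so they are positively correlated by Harris' inequality.

Throughout this section $d\ge3$ and $\lambda>\lambda_c$. We quote the following result, which rests on the renormalization method of Grimmett and Marstrand \cite{GM}.

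\begin{proposition}[{Andjel, Chabot and Saada \cite[Section 3]{ACS}}]\label{prop:shell}
There exist an integer $k\ge1$ and $\delta>0$ such that, for all $n\ge1$ and all $x,y\in B_{n+k}\setminus B_n$,
\[
\Prob[\text{there is an open path from $x$ to $y$ in }B_{n+k}\setminus B_n]\ge\delta .
\]
\end{proposition}

Fix such $k$ and $\delta$. For $n>k$ we call $B_{n-k}(u)$ the \emph{core} of the cube $B_n(u)$, and we call the rest of the cube its \emph{shell}.

\begin{proposition}\label{prop:hub}
There exist $a>0$ and $C\ge1$ with the following property. Call $w$ an \emph{$r$-hub} if at least $ar^d$ vertices $y\ne w$ are joined to $w$, in both directions, by open paths in $B_r(w)$ of length at most $Cr^{d-1}$. Then for all large $r$,
\[
\Prob[w\text{ is an $r$-hub}]\ge\delta^2/2 .
\]
\end{proposition}

The next statement is purely geometric. It gives disjoint routes from an arbitrary set $A$ into a region that avoids a second set $F$.

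\begin{proposition}\label{prop:geometry}
Fix an integer $K\ge1$. For a sufficiently large integer $M$ put
\[
L=M^4,\qquad \ell=M^2,\qquad r=KM,\qquad J=\lfloor M^{1/d}/(2k)\rfloor .
\]
Let $A\subset B_{16L}$ and $F\subset B_L$ satisfy $|A|=M$ and $|F|<20M$. Then there exist a vertex $z$ and, for $1\le i\le J$, a shell $H_i$ and vertices $x_i\in A\cap H_i$ and $w_i\in H_i$, such that
\begin{enumerate}
\item $B_{2\ell}(z)\subset B_L\setminus F$, and $B_r(w_i)\subset B_\ell(z)$ for all $i$;
\item the sets $H_i\cup B_r(w_i)$ are pairwise disjoint;
\item $|H_i|\le M^{5d}$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:hub}]
Take $w=0$. Let $Y$ be the set of vertices $y=(2n,y_2,\dots,y_d)$ with $k<n\le r/2$ and $|y_j|\le n$ for $j\ge2$. For large $r$, the size of $Y$ is at least a constant times $r^d$.

For $y\in Y$, both $0$ and $y$ lie in the shell of $B_n((n,0,\dots,0))$. This shell is contained in $B_r$ and has at most $Cr^{d-1}$ vertices, where $C=2^ddk$. By Proposition \ref{prop:shell} and Harris' inequality, $0$ and $y$ are joined inside it in both directions with probability at least $\delta^2$. The fraction of such $y$ in $Y$ lies in $[0,1]$ and has mean at least $\delta^2$. Hence it is at least $\delta^2/2$ with probability at least $\delta^2/2$.
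\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:geometry}]
Since $21M(4\ell+1)<L$, we can choose each coordinate of $z$ in $[-L/2,L/2]$ so that it differs by more than $2\ell$ from the same coordinate of every point of $A\cup F$. Then $B_{2\ell}(z)\subset B_L\setminus F$.

Use coordinates centered at $z$. After reflections, at least $M/2^d$ points of $A$ have all their coordinates in $(2\ell,17L]$. On these points some coordinate, say the first, takes at least $M^{1/d}/2$ values. So we can select among them $x_1,\dots,x_J$ whose first coordinates $u_i$ satisfy $u_{i+1}\ge u_i+k$. Put
\[
Q_i=[u_i-20Li,\ u_i]\times[-3ri,\ 20Li-3ri]^{d-1},\qquad w_i=(0,-3ri,\dots,-3ri).
\]
The set $Q_i$ is a cube of radius $10Li$ with an integer center. Let $H_i$ be its shell. Both $x_i$ and $w_i$ lie on the boundary of $Q_i$, and hence in $H_i$. For large $M$ we have $(3J+1)r\le\ell$ and $20LJ+1\le M^5$, which give (1) and (3).

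Comparing endpoints coordinate by coordinate shows that $Q_i\cup B_r(w_i)$ lies in the core of $Q_{i+1}$. Hence $H_i\cup B_r(w_i)$ misses $H_j$ for $j>i$. For $j>i$, the second coordinate is at most $-3ri-2r$ on $B_r(w_j)$, and it is at least $-3ri-r$ on $Q_i\cup B_r(w_i)$. This proves (2).
\end{proof}

\section{The SIRS process along a path.}\label{sec:path}
We return to the SIRS process, on the lattice or on a fixed tree, with a given initial configuration. We use the variables $\sigma_v,\tau_v,e_{vw}$ of Section \ref{sec:construction}.

Call a vertex $v$ \emph{ready} if it has a waning mark in $[0,T]$ and $\tau_v\ge1/T$. Call the edge $(v,w)$ \emph{$T$-open} if $v$ is ready and $e_{vw}<\min(\tau_v,T)$. Let $\mathcal G$ be the $\sigma$-field generated by the waning marks in $[0,T]$ and all the variables $\tau_v,e_{vw}$. It determines the ready vertices and the $T$-open edges, and it is independent of the recovery marks and arrows in $[0,T]$.

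Observe that
\begin{equation}\label{eq:step}
\text{if $(v,w)$ is $T$-open and $w$ is susceptible at time $T$, then }\sigma_w\le\sigma_v+T .
\end{equation}
Indeed, if $\sigma_v<\infty$, then $v$ is still infected when it sends its arrow at time $\sigma_v+e_{vw}$, and $w$ stays susceptible until time $\sigma_w$.

\begin{proposition}\label{prop:leader}
Let $\gamma_1,\dots,\gamma_n$ be a $\mathcal G$-measurable finite family of vertex-disjoint paths of $T$-open edges. Suppose that $\gamma_i$ has $|\gamma_i|$ edges, begins at a vertex infected at time $0$, and ends at a ready vertex $w_i$. Then there are events $D_1,\dots,D_n$ which, given $\mathcal G$, are independent and have probability $e^{-T}$ each, such that
\[
\sigma_{w_i}\le T+T|\gamma_i|\quad\text{on }D_i .
\]
\end{proposition}

\begin{proposition}\label{prop:domination}
Let $0<\lambda'<\lambda$ and $\alpha>0$. On $\Z^d$, for all large $T$, the set of $T$-open edges stochastically dominates the set of open edges of the SIR model with rate $\lambda'$.
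\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:leader}]
Condition on $\mathcal G$. The paths are now fixed, and the recovery marks and arrows in $[0,T]$ keep their law. For $t\le T$ define the \emph{leader} $\Lambda_i(t)$ to be the vertex farthest along $\gamma_i$ among those that have been infected at some time in $[0,t]$. It does not matter where that infection came from.

Let $N_i(t)$ be the number of times $u\le t$ at which there is a recovery mark at $\Lambda_i(u-)$. The vertex $\Lambda_i(u-)$ is predictable, so $N_i$ has intensity $1$. The paths are disjoint, so the $N_i$ have no common jumps. Put $D_i=\{N_i(T)=0\}$. By (\ref{eq:mart}), any $j$ of these events occur together with conditional probability $e^{-jT}$. This proves the statement about their law.

Let $v=\Lambda_i(T)$. The vertex $v$ has been the leader from the first moment in $[0,T]$ at which it was infected. On $D_i$ it has had no recovery mark since that moment, so $\sigma_v=T$. The vertices beyond $v$ on $\gamma_i$ have not been infected during $[0,T]$. Each of them is ready, and so has had a waning mark. Hence they are all susceptible at time $T$. Now apply (\ref{eq:step}) along the path from $v$ to $w_i$.
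\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:domination}]
In both models the sets of edges leaving different vertices are independent and identically distributed, so it suffices to compare them at one vertex. Let $\mathcal U$ be an increasing family of sets of outgoing edges which is nonempty and does not contain the empty set. In the SIR model with rate $\lambda$, its probability is $\E f(1-e^{-\lambda\tau_v})$, where $f(q)$ is its probability under the product measure of density $q$. The function $f$ is strictly increasing, so this probability is strictly increasing in $\lambda$.

As $T\to\infty$, the probability of $\mathcal U$ for the $T$-open edges tends to its value in the SIR model with rate $\lambda$. It therefore eventually exceeds the value for rate $\lambda'$. There are only finitely many families $\mathcal U$.
\end{proof}

\section{The SIRS model on a tree.}
\begin{proof}[Proof of Theorem \ref{thm:tree}]
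(a) Call $x$ a \emph{pioneer} at time $t$ if $x$ has a child, $x$ is infected at time $t$, and $x'$ has not been infected during $[0,t]$.

Fix an integer $n\ge1$ and $s>0$. Consider a path $x_0,x_1,\dots,x_{n+1}$ directed away from the root, with $x_0=x$, $x_1=x'$, $x_n=y$ and $x_{n+1}=y'$. Place a marker at $x$ at time $t$. While at $x_i$, the marker moves to $x_{i+1}$ at the first arrow from $x_i$ to $x_{i+1}$, and it is killed by a recovery mark at $x_i$. Call $y$ a \emph{successor} of $(x,t)$ if the marker is alive and at $y$ at time $t+s$. For a given $y$ this has probability
\[
e^{-s}\cdot e^{-\lambda s}\frac{(\lambda s)^n}{n!}.
\]
The first infection of a vertex other than $\rho$ must come from its parent. So if $x$ is a pioneer at time $t$, then the living marker always sits on an infected vertex, and the next vertex of the path has never been infected. Thus every successor of a pioneer is a pioneer at time $t+s$.

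Let $\mu_0$ be the probability of having no children. Given that $x$ has a child, the expected number of possible vertices $y$ is $(1-\mu_0)m^{n-1}$. For $s=n/c$, Stirling's formula shows that the expected number of successors is $\exp\{-ng(c)+o(n)\}$, with the growth profile
\[
g(c)=\frac{1+\lambda}{c}-\log\frac{\lambda}{c}-1-\log m .
\]
Its minimum is $g(1+\lambda)=-\log(mp)$. We take $s=n/(1+\lambda)$.

The hypothesis on $\lambda$ says that $mp^2>1$. Choose $q<p$ with $mpq>1$. Independently of everything else, \emph{retain} each edge of the tree with probability $q$. Put $t_j=1+js$. For a vertex $x$ that has a child, let $\mathcal Z_0(x)=\{x\}$, and let $y\in\mathcal Z_{j+1}(x)$ if for some $v\in\mathcal Z_j(x)$
\begin{enumerate}
\item $y$ is a successor of $(v,t_j)$, and
\item all $n$ edges between $y$ and $v$ are retained.
\end{enumerate}
Different individuals in one generation use disjoint subtrees. Different generations use disjoint time intervals and disjoint sets of edges. Also, the event $y\in\mathcal Z_{j+1}(x)$ reveals nothing about the subtree rooted at $y'$. Hence, when we average over the tree, $(|\mathcal Z_j(x)|)_{j\ge0}$ is a Galton--Watson process with mean offspring number $(mpq)^ne^{o(n)}$. Fix $n$ so that this mean exceeds $1$.

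Call $x$ \emph{fertile} if it has a child and, given the tree, $(\mathcal Z_j(x))$ survives with positive probability. This depends only on the subtree rooted at $x$. The property of having no fertile vertex holds for finite trees, passes from a tree to the subtrees of the children of its root, and has probability less than $1$. By the zero--one law for inherited properties \cite[Section 5.1]{LP}, almost every infinite tree has a fertile vertex. None of this involves $\alpha$.

Fix such a tree and a fertile vertex $x$. A marker sent from $\rho$ shows that $x$ is a pioneer at time $1$ with positive probability. This event, the survival of $(\mathcal Z_j(x))$, and the retention of all edges between $x$ and $\rho$ are independent. Hence there is $\pi>0$ such that, for all $j$,
\begin{equation}\label{eq:return}
\Prob[\text{retained edges join $\rho$ to a vertex infected at time }t_j]\ge\pi .
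\end{equation}

Now let $\alpha>0$, and apply Section \ref{sec:path} to the process restarted at time $t_j$. The edges directed towards the root have distinct initial vertices. So they are $T$-open independently of each other, of $\mathcal F_{t_j}$, and of the readiness of $\rho$. Their probability of being $T$-open tends to $p$ as $T\to\infty$. Choose $T$ so that it is at least $q$. Then (\ref{eq:return}) remains true with these edges in place of the retained ones. Proposition \ref{prop:leader}, applied to a single path, gives
\[
\Prob[\rho\text{ is infected at some time after }t_j]\ge\pi e^{-T}\Prob[\rho\text{ is ready}] .
\]
The right side is positive and does not depend on $j$. Letting $j\to\infty$ proves strong survival.

(b) The descendants of a child of the root form a Galton--Watson tree with $m=b$. So the first assertion follows from the proof of (a).

Suppose that $\lambda<1/(\sqrt b-1)$, that is, $p\sqrt b<1$. Let $\alpha$ be so small that
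\[
\beta:=(p+\alpha)\sqrt b<1\qquad\text{and}\qquad 2\alpha\sqrt b<(1-\beta)^2 .
\]
Call each infectious period of a vertex a \emph{case}. The initial case forms generation $0$, and the cases caused by generation $j$ form generation $j+1$.

Consider a case at $v$ caused by a neighbor $u$. Between two infections of the same vertex there is a waning mark at that vertex. So the number of cases it causes at a neighbor $w$ is at most the number of waning marks at $w$ during its period, plus one if there is an arrow from $v$ to $w$ during that period. For $w=u$ the extra one is not needed, because $u$ is infected when the period begins. Given the past at that moment, the expected number is therefore at most $p+\alpha$ for $w\ne u$, and at most $\alpha$ for $w=u$.

Put $h=2/(1-\beta)$. Give a case at $v$ the weight $b^{-|v|/2}$ if it was caused by the parent of $v$, and the weight $hb^{-|v|/2}$ if it was caused by a child. The expected total weight of the cases it causes, divided by its own weight, is at most
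\[
\beta+\alpha h\sqrt b\qquad\text{and}\qquad\beta+\frac{\beta+\alpha}{h}
\]
respectively. Both numbers are less than $1$. The expected weight of generation $1$ is finite, so the total weight of generations $1,2,\dots$ has finite expectation. Every reinfection of $\rho$ has weight $h$. Hence almost surely there are only finitely many of them.
\end{proof}

\section{The SIRS model on the lattice.}
Fix $d\ge3$, $\alpha>0$ and $\lambda>\lambda'>\lambda_c$. Let $k,\delta,a,C$ be the constants of Section \ref{sec:SIR} for the rate $\lambda'$, and let $T\ge1$ be given by Proposition \ref{prop:domination}. In this section hubs are defined by means of $T$-open edges. We first show that an outbreak can be enlarged and brought closer to the origin, whatever the states of the other vertices are.

\begin{proposition}\label{prop:renewal}
There exists $c>0$ such that the following holds for all large integers $M$, with $L=M^4$. Suppose that $B_{16L}$ contains at least $M$ infected vertices at time $0$. Then, with probability at least $1-\exp\{-cM^{1/d}\}$, there is a time in $[1,M^{6d}]$ at which $B_L$ contains at least $2M$ infected vertices.
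\end{proposition}

\begin{proof}
Let $F$ be the set of vertices of $B_L$ that are infected at time $0$.

Case 1: $|F|\ge20M$. Each vertex of $F$ independently has no recovery mark in $[0,1]$ with probability $e^{-1}$. So at least $2M$ of them are infected at time $1$, except with probability exponentially small in $M$.

Case 2: $|F|<20M$. Let $A$ be a set of $M$ infected vertices in $B_{16L}$, and apply Proposition \ref{prop:geometry} with $K=\lceil6CT^2/a\rceil$. Let $E_i$ be the event that $w_i$ is an $r$-hub and that a path of $T$-open edges leads from $x_i$ to $w_i$ in $H_i$. By Propositions \ref{prop:shell} and \ref{prop:hub}, Harris' inequality at rate $\lambda'$, and Proposition \ref{prop:domination},
\[
\Prob[E_i]\ge\delta^3/2 .
\]
The events $E_i$ are independent, because they depend on edges leaving disjoint sets of vertices.

For each $i$ for which $E_i$ occurs, choose such a path by a fixed rule. These paths are disjoint and $\mathcal G$-measurable. Their endpoints are ready, since a hub has an outgoing $T$-open edge. By Proposition \ref{prop:leader}, except with probability at most $(1-e^{-T}\delta^3/2)^J$,
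\begin{equation}\label{eq:arrival}
\text{some $w=w_i$ is an $r$-hub and satisfies }\sigma_w\le T+TM^{5d}.
\end{equation}

No vertex of $B_{2\ell}(z)$ is infected at time $0$. If a vertex of $B_\ell(z)$ is infected by time $T$, then some path of length $\ell$ ending at it carries arrows at increasing times in $[0,T]$. Hence, except with probability at most $(2\ell+1)^d(2d\lambda T)^\ell/\ell!$,
\begin{equation}\label{eq:quiet}
\text{no vertex of $B_\ell(z)$ is infected during }[0,T].
\end{equation}
The two exceptional probabilities add up to at most $\exp\{-cM^{1/d}\}$, for a suitable $c>0$ and all large $M$.

Assume (\ref{eq:arrival}) and (\ref{eq:quiet}). Then every ready vertex of $B_r(w)$ is susceptible at time $T$. Let $y$ be one of the vertices in the definition of the hub $w$. Every vertex on the two paths between $y$ and $w$ has an outgoing $T$-open edge, and so is ready. Applying (\ref{eq:step}) along both paths gives
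\[
|\sigma_y-\sigma_w|\le CTr^{d-1}.
\]
Moreover, $y$ is infected throughout $[\sigma_y,\sigma_y+1/T)$. We thus have at least $ar^d$ intervals of length $1/T$ inside an interval of length $2CTr^{d-1}+1/T$. Some time $t$ belongs to at least
\[
\frac{ar^d}{2CT^2r^{d-1}+1}\ge\frac{ar}{3CT^2}\ge2M
\]
of them. The corresponding vertices lie in $B_L$, and for large $M$
\[
1\le T\le t\le T+TM^{5d}+CTr^{d-1}+1\le M^{6d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Call a configuration \emph{$j$-good} if $B_{16^{j+1}}$ contains at least $2^j$ infected vertices. Put
\[
W_j=2^{6dj},\qquad\epsilon_j=\exp\{-c2^{j/d}\}.
\]
For large $j$, Proposition \ref{prop:renewal} with $M=2^j$ has the following consequence. From any $j$-good configuration, with probability at least $1-\epsilon_j$, the process reaches at some time in $[1,W_j]$ a configuration that is at once $(j-1)$-good, $j$-good and $(j+1)$-good. We call the passage to the first such time a \emph{step at level $j$}. By the strong Markov property the same bound applies to a step begun at a stopping time.

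Fix $j_0$ so that this holds for all $j>j_0$, and so that
\begin{equation}\label{eq:sum}
\sum_{j>j_0}(4W_{j+1}+2)\,\epsilon_j\le\tfrac12 .
\end{equation}

\begin{claim}\label{claim}
Suppose that the initial configuration is $j_0$-good and $(j_0+1)$-good. Then for every $t\ge0$, with probability at least $1/2$, the configuration is $j_0$-good at some nonnegative time in $[t-4W_{j_0+1},t]$.
\end{claim}

\begin{proof}
We climb to a level whose time scale is comparable with $t$, and then descend. For $j\ge j_0$ put $V_j=\sum_{j_0<i\le j}W_i$ and $s_j=t-V_j$. Let $G_j$ be the event that the configuration is $j$-good at some nonnegative time in $[s_j-4W_{j+1},s_j]$. We must show that $\Prob[G_{j_0}]\ge1/2$.

Let $n\ge j_0$ be the largest integer with $2V_n\le t$. Then
\[
V_n\le s_n\le t<2V_{n+1}\le4W_{n+1}.
\]
Successive steps at levels $j_0+1,\dots,n-1$ produce an $n$-good configuration by time $V_n$. (No step is needed if $n\le j_0+1$.) Hence
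\[
\Prob[G_n^c]\le\sum_{j>j_0}\epsilon_j .
\]

Let $j_0<j\le n$. On $G_j$, start from the first time that witnesses $G_j$ and perform steps at level $j$ repeatedly. Each lasts at least one unit of time, so at most $4W_{j+1}+1$ steps are needed to pass $s_j$. The first step that ends after $s_j$ ends in $(s_j,s_j+W_j]=(s_{j-1}-W_j,s_{j-1}]$, at a $(j-1)$-good configuration. Therefore
\[
\Prob[G_j\setminus G_{j-1}]\le(4W_{j+1}+1)\,\epsilon_j .
\]
Summing these bounds and using (\ref{eq:sum}) proves the claim.
\end{proof}

Put $B=B_{16^{j_0+1}}$ and $U=4W_{j_0+1}+1$, and divide $[1/2,1]$ into $|B|$ equal intervals. With some probability $\eta>0$, there is no recovery mark in $B$ during $[0,U]$, every vertex of $B$ has a waning mark in $[0,1/2]$, and every oriented edge in $B$ has an arrow in each of the $|B|$ intervals. On this event, if some vertex of $B$ is infected at time $0$, then all of $B$ is infected throughout $[1,U]$.

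Now let the origin be infected initially, and let $t\ge2$. With probability at least $\eta$, all of $B$ is infected at time $1$, so that Claim \ref{claim} applies from that time. With conditional probability at least $1/2$, the box $B$ then contains an infected vertex at some time in $[t-U,t-1]$. Starting from the first such time, with conditional probability at least $\eta$, the origin is infected at time $t$. For $t<2$, the origin stays infected up to time $t$ with probability at least $e^{-2}$. This proves the first assertion, with $\kappa=\min(e^{-2},\eta^2/2)$. It follows that the origin is infected at arbitrarily large times with probability at least $\kappa$.

Finally, start with all vertices infected, and let $\nu$ be a subsequential limit of the time averages of the law of the process. Since the process is Feller, $\nu$ is stationary \cite[Chapter I]{Lig85}. It is translation invariant, and under $\nu$ the origin is infected with probability at least $\kappa$.

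By translation invariance, the number of infected vertices is $\nu$-almost surely zero or infinite. Each alternative is almost surely preserved over any fixed time. So $\nu$ conditioned on the second alternative is again stationary and translation invariant. Under this conditioned law, consider the infinitely many vertices infected at time $0$. Each of them independently has a fixed positive chance to receive no arrow during $[0,1]$ and to have marks that leave it in any prescribed state at time $1$. Hence all three states occur infinitely often, and there is coexistence.
\end{proof}

\end{document}
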